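\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\T}{\mathcal{T}}
\newcommand{\uag}{\mathrm{UA}}
\newcommand{\orb}{\mathrm{Orb}}
\newcommand{\cp}{\mathrm{copy}}
\newcommand{\one}{\mathbf{1}}

\title{On the Borel universality of the uniadic graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Vershik and
Zatitskii that every aperiodic Borel automorphism of a separable metric
space embeds into the adic shift of the uniadic graph. The embedding is
read off from one explicit integer-valued function and is defined at
every point. The proof needs no Rokhlin lemma, induced automorphisms,
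auxiliary graph, or telescoping. Bibliography: $11$ titles.
\end{abstract}

\section{Introduction}

Adic models go back to Vershik~\cite{V81,V82}, who constructed one for
each ergodic automorphism of a Lebesgue space. In that construction the
graded graph depends on the automorphism. Vershik and Zatitskii showed
that one graph, the uniadic graph~$\uag$ (see Sec.~\ref{secUA}), serves
all aperiodic automorphisms, first in the measure-theoretic
setting~\cite{VZ18} and then in the Borel setting~\cite{VZ19}. This note
gives a direct proof of their Borel theorem.

The argument of~\cite{VZ19} starts from a Borel Rokhlin lemma with
prescribed tower heights. This lemma is applied to an infinite sequence
of induced automorphisms, and the resulting filtration is colored and
turned into an auxiliary graded graph. A proposition of~\cite{VZ18} then
identifies that graph with a telescoping of a subgraph of~$\uag$. The
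other closely related work is that of Bezuglyi, Dooley, and
Kwiatkowski~\cite[Sec.~4]{BDK}. From a vanishing sequence of markers and
its towers they build an adic model of any aperiodic automorphism of a
standard Borel space, with no exceptional set. Their graph depends on
the automorphism, and they observe that its levels can be made finite.
To get from such a model to~$\uag$, one still needs the telescoping step.

We now fix the setting. Throughout, $X$ is a separable metric space, not
necessarily complete, and $T$ is an \emph{aperiodic Borel automorphism}
of~$X$: a bijection without periodic points such that $T$ and $T^{-1}$
are Borel. As in~\cite{VZ19}, a Borel set is called \emph{metrically
universal} if it has full measure for all aperiodic $T$-invariant
probability measures. We write $\T(\uag)$ for the path space of the
uniadic graph and $S$ for its adic shift.

\begin{theorem}[Borel universality of the uniadic graph]\label{thmain}
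For every aperiodic Borel automorphism~$T$ of a separable metric
space~$X$ there is an injective Borel map $\Phi\colon X\to\T(\uag)$
such that
$$
S\Phi(x)=\Phi(Tx)\qquad\text{for all } x\in X.
$$
The inverse map $\Phi^{-1}\colon\Phi(X)\to X$ is also Borel.
\end{theorem}

Theorem~1 of~\cite{VZ19} asserts that an injective Borel equivariant map
exists on some metrically universal set $\widehat X\subset X$. The
statement above contains it, with $\widehat X=X$.

The proof has two steps. The first produces a Borel function~$h$ with
positive integer values that has a unique maximum on every finite piece
of an orbit, and whose values along the orbit of~$x$ determine~$x$
(Theorem~\ref{thrank}). To obtain it, we regard points as real numbers,
measure how long a piece of the orbit a point dominates, and let the
point record a proportionate part of its past. The second step builds a
path in~$\uag$ by gluing $x$ to~$Tx$ at level~$h(x)$
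(Proposition~\ref{propath}). The information about a point is thus
stored in the levels at which the gluings occur, which is why neither
colors nor telescoping are needed.

No outside result is used in the proof, but several ideas are borrowed.
Functions with a unique maximum on every path of a graph are known in
combinatorics as vertex rankings; see~\cite{CT}. The intervals $J(x)$ of
Sec.~\ref{secconstr} are the subtrees of Vuillemin's Cartesian
tree~\cite{Vu}; related trees, formed by the records of a random process,
are studied in~\cite{BRC}. Treating separately the orbits in which a
point can be selected is a standard device, familiar from the marker
lemma of Slaman and Steel~\cite{SS}. Recording long pieces of an orbit at
rare points is the classical way to obtain countable generators, whose
existence in the Borel setting is due to Weiss~\cite{W} (modulo wandering
sets) and to Jackson, Kechris, and Louveau~\cite{JKL}. The passage from
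nested partitions to paths is that of~\cite{V82,VZ18}. What is new here,
as far as we know, is the explicit function that is both a ranking and a
generator, and its use to map $X$ directly into~$\T(\uag)$.

\section{Borel rankings and their filtrations}

Since $T$ is aperiodic, each orbit is ordered like~$\mathbb Z$, with $Tx$
immediately to the right of~$x$. An \emph{interval} is a nonempty set of
consecutive points of one orbit. For $W\subset X$ put
$\orb(W)=\bigcup_{k\in\mathbb Z}T^kW$.

\begin{definition}
A \emph{ranking} is a Borel function $h\colon X\to\{1,2,\dots\}$ whose
maximum on each finite interval is attained at exactly one point.
A ranking is \emph{generating} if the functions $h\circ T^k$, $k\geq1$,
generate the Borel $\sigma$-algebra of~$X$.
\end{definition}

Given a ranking~$h$ and $n\geq0$, cut the orbits between $x$ and $Tx$
whenever $h(x)>n$. This gives a partition~$\xi_n$ of~$X$ into intervals,
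and $\xi_0$ is the partition into points. Let $\xi_n(x)$ denote the
element of~$\xi_n$ containing~$x$.

\begin{proposition}\label{profilt}
For $n\geq1$, every element of~$\xi_n$ is either an element
of~$\xi_{n-1}$ or a union of two adjacent elements of~$\xi_{n-1}$.
In particular, it has at most $2^n$ points.
\end{proposition}

\begin{proof}
The partition $\xi_{n-1}$ is obtained from~$\xi_n$ by additional cuts
after the points where $h=n$. Suppose that an element of~$\xi_n$ receives
two such cuts, after $x$ and after~$y$. Then $h\leq n$ on the interval
with endpoints $x$ and~$y$, while $h(x)=h(y)=n$. This contradicts the
uniqueness of the maximum.
\end{proof}

\section{Nearest larger values; constructing a generating ranking}
\label{secconstr}

Fix a countable base $U_1,U_2,\dots$ of the topology of~$X$. These sets
separate points and generate the Borel $\sigma$-algebra.

\subsection{A function with larger values on both sides}

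\begin{lemma}\label{lemf}
There is a Borel function $f\colon X\to\mathbb R$, injective on each
orbit, such that the orbit of every point~$x$ contains points with
$f>f(x)$ both to the left and to the right of~$x$.
\end{lemma}

\begin{proof}
The function $g=\sum_i3^{-i}\one_{U_i}$ is Borel and injective. List as
$W_1,W_2,\dots$ the following sets:
\begin{itemize}
\item the set of points that maximize $g$ over their orbit;
\item for each rational~$q$, the set of points that are the leftmost
point of $\{g>q\}$ in their orbit, and the analogous set of rightmost
points.
\end{itemize}
Each $W_m$ meets every orbit at most once. It is Borel, being defined by
countably many inequalities on the functions $g\circ T^k$.

On the invariant Borel set $X_0=X\setminus\bigcup_m\orb(W_m)$ put $f=g$.
A point $x\in X_0$ does not maximize~$g$ over its orbit, so this orbit
meets $\{g>q\}$ for some rational $q>g(x)$. The intersection has neither
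a leftmost nor a rightmost point, so it has points on both sides of~$x$.

For any other orbit, take the least~$m$ such that $W_m$ meets it, let $w$
be the point of intersection, and put $f(T^kw)=|3k+1|$ for
$k\in\mathbb Z$. These values are distinct and tend to infinity in both
directions. The function~$f$ is Borel, because it is constant on each of
the Borel sets $T^kW_m\setminus\bigcup_{j<m}\orb(W_j)$, and these sets
cover $X\setminus X_0$.
\end{proof}

\subsection{Constructing a generating ranking}

\begin{theorem}\label{thrank}
The automorphism~$T$ has a generating ranking.
\end{theorem}

\begin{proof}
Take $f$ from Lemma~\ref{lemf}, and let $J(x)$ be the largest interval
containing~$x$ on which $f\leq f(x)$. It consists of the points strictly
between the nearest larger values of~$f$ on the two sides of~$x$. Hence
its cardinality $\ell(x)$ is a finite Borel function of~$x$. Consider the
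$\ell(x)\times\ell(x)$ matrix
$$
A(x)=\bigl(\one_{U_i}(T^{-j}x)\bigr)_{i,j=1}^{\ell(x)}.
$$
Number all square matrices of zeros and ones by $1,2,\dots$, so that
matrices of smaller size come first. This is possible because there are
finitely many of each size. Let $h(x)$ be the number of~$A(x)$. Then $h$
is Borel, and $\ell(x)<\ell(y)$ implies $h(x)<h(y)$.

\emph{The function $h$ is a ranking.} Let $I$ be a finite interval, let
$y$ be the point of~$I$ at which $f$ is largest, and let
$x\in I\setminus\{y\}$. Then $I\cup J(x)$ is an interval containing~$y$
on which $f\leq f(y)$, so $J(x)\subset J(y)$. The inclusion is strict,
since $f(y)>f(x)$ gives $y\notin J(x)$. Thus $\ell(x)<\ell(y)$, and so
$h(x)<h(y)$.

\emph{The ranking $h$ is generating.} Fix $x$ and~$i$. The sequence
$f(T^kx)$, $k\geq0$, has no largest term, so infinitely many of its terms
exceed all the preceding ones. Choose such a term with $k\geq i$. Then
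$J(T^kx)$ contains $x,Tx,\dots,T^kx$, so $\ell(T^kx)>k\geq i$, and the
matrix $A(T^kx)$ has an entry in position~$(i,k)$. For any $k$ for which
this entry exists, it equals $\one_{U_i}(x)$. Therefore
$$
U_i=\bigcup_{k\geq1}\bigl\{x\colon A(T^kx)\text{ has the entry $1$ in
position }(i,k)\bigr\}.
$$
Since $h(T^kx)$ determines $A(T^kx)$, every $U_i$ belongs to the
$\sigma$-algebra generated by the functions $h\circ T^k$, $k\geq1$.
\end{proof}

\section{The uniadic graph}\label{secUA}

The graph $\uag$ of~\cite{VZ18,VZ19} has levels $V_0=\{*\}$ and
$V_n=V_{n-1}^2\sqcup\cp(V_{n-1})$ for $n\geq1$. A vertex
$(u,v)\in V_{n-1}^2$ has two incoming edges, which are distinct even if
$u=v$: a \emph{minimal} edge from~$u$ and a \emph{maximal} edge from~$v$.
A vertex $\cp(u)$ has one incoming edge, from~$u$, which counts as both
minimal and maximal. Every vertex is reached from~$*$ by exactly one path
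of minimal edges.

The space $\T(\uag)$ consists of the infinite paths $p=(e_1,e_2,\dots)$
starting at~$*$, where $e_n$ leads from level $n-1$ to level~$n$. It
carries the product topology. If $p$ has a nonmaximal edge, let $\tau(p)$
be the index of the first one. For such a path, with $n=\tau(p)$, the
\emph{adic shift} $Sp=(e_1',e_2',\dots)$ is the unique path such that
\begin{itemize}
\item $e_m'$ is minimal for $m<n$;
\item $e_n'$ is the maximal edge entering the same vertex as~$e_n$;
\item $e_m'=e_m$ for $m>n$.
\end{itemize}
The maps $\tau$ and $S$ are defined and continuous on an open subset
of~$\T(\uag)$.

\begin{proposition}\label{propath}
For every ranking~$h$ there is a Borel map $\Phi\colon X\to\T(\uag)$ such
that $\tau(\Phi(x))=h(x)$ and $S\Phi(x)=\Phi(Tx)$ for all $x\in X$.
\end{proposition}

\begin{proof}
We assign a vertex $v_n(B)\in V_n$ to each element $B$ of~$\xi_n$, and,
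for $n\geq1$, an edge $e_n(x)$ entering this vertex to each $x\in B$. Put
$v_0\equiv *$. For $n\geq1$, Proposition~\ref{profilt} leaves two cases.
\begin{itemize}
\item If $B$ is an element of~$\xi_{n-1}$, put
$v_n(B)=\cp(v_{n-1}(B))$, and let $e_n(x)$ be its only incoming edge.
\item If $B=B'\cup B''$, where $B',B''$ are elements of~$\xi_{n-1}$ and
$B'$ is on the left, put $v_n(B)=(v_{n-1}(B'),v_{n-1}(B''))$. Let
$e_n(x)$ be its minimal incoming edge for $x\in B'$, and its maximal one
for $x\in B''$.
\end{itemize}
In both cases $e_n(x)$ leads from $v_{n-1}(\xi_{n-1}(x))$ to
$v_n(\xi_n(x))$, so $\Phi(x)=(e_1(x),e_2(x),\dots)$ is a path. Since
$\xi_n(x)$ has at most $2^n$ points, $e_n(x)$ is determined by the
integers $h(T^kx)$, $|k|\leq2^n$. Hence $\Phi$ is Borel.

Now put $n=h(x)$ and compare the $m$th edges of $\Phi(x)$ and $\Phi(Tx)$.
\begin{itemize}
\item If $m<n$, then $x$ is the rightmost point of~$\xi_m(x)$ and $Tx$ is
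the leftmost point of~$\xi_m(Tx)$. So $e_m(x)$ is maximal and $e_m(Tx)$
is minimal.
\item If $m=n$, then $B=\xi_n(x)$ falls under the second case, with
$x\in B'$ and $Tx\in B''$. So $e_n(x)$ is not maximal, and $e_n(Tx)$ is
the maximal edge entering the same vertex.
\item If $m>n$, then $\xi_{m-1}(x)=\xi_{m-1}(Tx)$, so $e_m(x)=e_m(Tx)$.
\end{itemize}
These three statements say exactly that $\tau(\Phi(x))=n$ and
$S\Phi(x)=\Phi(Tx)$.
\end{proof}

\section{Proof of Theorem~\ref{thmain}}

Take a generating ranking~$h$ from Theorem~\ref{thrank} and the
corresponding map~$\Phi$ from Proposition~\ref{propath}. This map is
Borel and satisfies $S\circ\Phi=\Phi\circ T$. Moreover,
$$
h(T^kx)=\tau\bigl(S^k\Phi(x)\bigr),\qquad x\in X,\quad k\geq1.
$$
Since $h$ is generating, every Borel set $E\subset X$ therefore has the
form $\Phi^{-1}(C)$ for a Borel set $C\subset\T(\uag)$. Taking $E$ to be
a single point shows that $\Phi$ is injective. For general~$E$ we get
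$\Phi(E)=C\cap\Phi(X)$, so $\Phi^{-1}$ is Borel on~$\Phi(X)$.\qed

\begin{remark}
For the theorem as stated in~\cite{VZ19}, the last paragraph of the proof
of Lemma~\ref{lemf} can be dropped. Each $W_m$ has pairwise disjoint
translates, so it is null for every invariant probability measure. Thus
$X_0$ is metrically universal, and one can work on~$X_0$ with $f=g$.
\end{remark}

\begin{remark}
As in~\cite{VZ19}, the embedding also carries a filtration of~$X$ to the
tail filtration of the graph. Indeed, by induction on~$n$, for an element
$B$ of~$\xi_n$ there are exactly $|B|$ paths from~$*$ to~$v_n(B)$. The
paths $\Phi(x)$, $x\in B$, are distinct, pass through $v_n(B)$, and agree
from level~$n$ on. Hence they fill a whole element of the $n$th tail
partition.
\end{remark}

\end{document}
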